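\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand\Re{{\operatorname{Re}}}
\newcommand\R{{\mathbf{R}}}
\newcommand\C{{\mathbf{C}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\tr{\operatorname{tr}}
\newcommand\eps{\varepsilon}
\newcommand\Be{{\mathbf e}}
\newcommand\Bj{{\mathbf j}}
\newcommand\CP{{\mathcal P}}
\newcommand\CX{{\mathcal X}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{example}[subsection]{Example}
\newtheorem{claim}[subsection]{Claim}

\begin{document}

\title[Conditioning of matrices with iid rows]{No matrix with iid rows is better conditioned than a gaussian one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an $N\times n$ matrix whose rows are iid copies of a random vector in $\R^n$ (or $\C^n$), about which nothing is assumed. We prove that if $N\ge(1+\eps)n$, then outside an event of exponentially small probability the condition number of $A$ is at least $\frac{\sqrt N+\sqrt n}{\sqrt N-\sqrt n}-\eps$. Gaussian matrices are therefore asymptotically optimal. For all $N\ge n$, the condition number is at least of order $N/(N-n+1)$, with an exponential tail.

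For isotropic rows we also show that the least singular value is at most $(1+\eps)(\sqrt N-\sqrt n)+O(n^{-1/2})$, again with an exponential tail. The case $N=n$ extends a theorem of Nguyen and Vu from sub-gaussian iid entries to every isotropic distribution.
\end{abstract}

\maketitle

\section{Introduction}

A random vector $X$ in $\R^n$ or $\C^n$ is {\it isotropic} if $\E XX^\ast=I$, and {\it sub-isotropic} if $\E XX^\ast\preceq I$ in the order of Hermitian matrices. It is not required to be centered.

\begin{example}\label{example} The following vectors are isotropic:
\begin{itemize}
\item a vector with independent coordinates of mean $0$ and variance $1$;
\vskip .05in
\item $\sqrt n\,\Be_i$, where $\Be_i$ is a uniformly chosen coordinate vector;
\vskip .05in
\item $(f_1(\omega),\dots,f_n(\omega))$, where the $f_j$ are orthonormal functions on a probability space and $\omega$ is a random point.
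\end{itemize}
\end{example}

Let $X$ be any random vector, isotropic or not, and let $X_1,X_2,\dots$ be iid copies of it. For $N\ge n$, let $A$ be the $N\times n$ matrix with rows $X_1^\ast,\dots,X_N^\ast$, and put
$$W=A^\ast A=\sum_{i=1}^N X_iX_i^\ast .$$
Denote the singular values of $A$ by $\sigma_1\ge\dots\ge\sigma_n$. The condition number is $\kappa(A)=\sigma_1/\sigma_n$, with $\kappa(A)=\infty$ whenever $\sigma_n=0$. A real vector is also a complex one, so all proofs are written in $\C^n$. The letters $C,c$ stand for positive constants which may change from line to line.

For gaussian rows these quantities are known from the work of Geman \cite{Geman}, Silverstein \cite{Silverstein} and Edelman \cite{Edelman}.

\begin{theorem}[Gaussian matrices]\label{thm:gaussian} Let $X$ be a standard gaussian vector.
\begin{itemize}
\item (proportional dimensions) If $n\to\infty$ and $n/N\to\gamma\in(0,1)$, then in probability
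$$\frac{\sigma_1}{\sqrt N}\to1+\sqrt\gamma,\qquad \frac{\sigma_n}{\sqrt N}\to1-\sqrt\gamma,\qquad \kappa(A)\to\frac{1+\sqrt\gamma}{1-\sqrt\gamma}.$$
\item (square matrices) If $N=n\to\infty$, then $\sqrt n\,\sigma_n$ and $\kappa(A)/n$ converge in distribution to positive random variables.
\end{itemize}
\end{theorem}

Universality theorems give conditions on $X$ under which the same limits hold; see for instance \cite{BY,TV} for independent coordinates and \cite{CT} for dependent ones. Without such conditions $A$ can be much worse: the second vector of Example \ref{example} typically produces a singular matrix when $N=O(n)$. We ask whether $A$ can ever be {\it better}. Can one design a distribution whose independent samples are closer to a tight frame than gaussian samples are?

Two earlier results point to a negative answer. Mourtada \cite{Mourtada} (see also Holzm\"uller \cite{Holzmuller}) proved that $\E\tr W^{-1}\ge n/(N-n+1)$ for every isotropic $X$. Gregoratti and Maran \cite{GM} studied square matrices of fixed size with arbitrary iid rows, and showed that the expected condition number is infinite. Such expectations can be dominated by rare events, so they do not locate the typical value of $\sigma_n$ or $\kappa(A)$. We show that the answer is negative with high probability, for every distribution.

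\begin{theorem}[Main result]\label{thm:main} Let $X$ be an arbitrary random vector in $\R^n$ or $\C^n$, and let $\eps>0$. The following hold with constants $C,c>0$ that depend only on $\eps$, and are absolute in \eqref{eqn:all}.
\begin{itemize}
\item (the condition number, proportional dimensions) If $N\ge(1+\eps)n$, then
\begin{equation}\label{eqn:sharp}
\P\Big(\kappa(A)\le\frac{\sqrt N+\sqrt n}{\sqrt N-\sqrt n}-\eps\Big)\le Ce^{-cn}.
\end{equation}
\vskip .05in

\item (the condition number, all dimensions) If $N\ge n$ and $t\ge1$, then
\begin{equation}\label{eqn:all}
\P\Big(\kappa(A)<\frac{cN}{N-n+t}\Big)\le Ce^{-t}.
\end{equation}
\vskip .05in

\item (the least singular value) If $X$ is sub-isotropic, $N\ge n$ and $0\le t\le n$, then
\begin{equation}\label{eqn:least}
\P\Big(\sigma_n\ge(1+\eps)(\sqrt N-\sqrt n)+\frac t{\sqrt n}\Big)\le Ce^{-ct}.
\end{equation}
\end{itemize}
\end{theorem}

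The first two statements require no moments, no normalization and no anti-concentration. In particular they apply to $AB$ for any deterministic invertible $B$, so no preconditioner chosen in advance can circumvent them. By Theorem \ref{thm:gaussian}, the main terms in \eqref{eqn:sharp} and \eqref{eqn:least} cannot be improved. One may regard \eqref{eqn:sharp} as an analog of the Alon--Boppana bound \cite{Nilli}, with gaussian matrices in the role of Ramanujan graphs. The assumption that the rows have a common law cannot be dropped, as a deterministic isometry shows.

When $N-n=o(n)$, the bound \eqref{eqn:all} has the gaussian order of magnitude, but we do not determine the best constant. We also leave open whether Edelman's limit law for $\sqrt n\,\sigma_n$ is stochastically the largest among real isotropic square ensembles.

The proof has two independent parts. For \eqref{eqn:sharp}, the obstacle is that the covariance of $X$ is unknown. We take a Poisson number of rows and use an exact identity relating different Poisson intensities. It turns a {\it two-sided} bound on the spectrum at one intensity into a {\it one-sided} bound for isotropic rows at a larger intensity. The one-sided problem can then be settled by convexity.

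For \eqref{eqn:least}, we start from the formula for the normal vector used by Nguyen and Vu \cite{NV}. If $N=n+1$ and the rows are in general position, then the $i$-th coordinate of the unit normal to the columns of $A$ has squared modulus
$$\frac1{1+X_i^\ast(W-X_iX_i^\ast)^{-1}X_i}.$$
We insert a spectral parameter into these weights. We then show that their sum is close to the value predicted by a fresh copy of $X$, with Poisson-type tails and for every distribution. This takes the place of concentration for quadratic forms. In both parts, the final use of Jensen's inequality on a leave-one-out identity follows \cite{Mourtada}.

We now describe two applications.

\subsection{Tail bounds for square matrices} Let $N=n$. For sub-gaussian iid entries, Rudelson and Vershynin \cite{RV} bounded $\P(\sigma_n\ge tn^{-1/2})$ by $O(\log t/t)$, and Nguyen and Vu \cite{NV} improved this to $Ce^{-ct}$; see also Wei \cite{Wei}. In the same setting, Litvak, Tikhomirov and Tomczak-Jaegermann \cite{LTT} obtained $\P(\kappa(A)\le n/t)\le2e^{-ct^2}$. Tatarko \cite{Tatarko} proved a polynomial tail for iid entries with two moments. Theorem \ref{thm:main} removes the independence of the coordinates altogether.

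\begin{theorem}[Exponential tails for every distribution]\label{cor:square} Let $N=n$ and $1\le t\le n$. There are absolute constants $C,c>0$ such that
$$\P(\kappa(A)\le n/t)\le Ce^{-ct}$$
for every $X$, and $\P(\sigma_n\ge tn^{-1/2})\le Ce^{-ct}$ for every sub-isotropic $X$.
\end{theorem}

This is the case $N=n$ of \eqref{eqn:all} and \eqref{eqn:least}. No faster rate holds uniformly in this generality: for the second vector of Example \ref{example}, we have $\kappa(A)=1$ and $\sigma_n=\sqrt n$ with probability $n!/n^n\ge e^{-n}$.

As an illustration, let $X$ be uniform among the $0/1$ vectors with exactly $d\ge1$ ones. On the hyperplane orthogonal to $(1,\dots,1)$ its second moment is $\frac{d(n-d)}{n(n-1)}I\preceq\frac dnI$. Applying \eqref{eqn:least} on this hyperplane gives $\P(\sigma_n\ge t\sqrt d/n)\le Ce^{-ct}$ for $t\le n$. This is the order conjectured by Li, Litvak and Yu \cite{LLY}, who established it for $d$ proportional to $n$.

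\subsection{Sampling and sketching} Many algorithms replace a Euclidean norm by a weighted sum over random samples. The next theorem limits the accuracy of any such scheme with iid samples.

\begin{theorem}[Optimal distortion of iid sampling]\label{cor:sampling} Let $V$ be an $n$-dimensional inner product space of measurable functions on a space $\Omega$. Let $w\ge0$ be a measurable weight, and let $\omega_1,\dots,\omega_N$ be iid points of $\Omega$, where $N\ge(1+\eps)n$. With probability at least $1-Ce^{-cn}$, all numbers $\alpha,\beta>0$ such that
$$\alpha^2\|f\|^2\le\sum_{i=1}^Nw(\omega_i)|f(\omega_i)|^2\le\beta^2\|f\|^2\qquad\text{for all }f\in V$$
satisfy $\beta/\alpha\ge\frac{\sqrt N+\sqrt n}{\sqrt N-\sqrt n}-\eps$. Here $C,c$ depend only on $\eps$.
\end{theorem}

This is \eqref{eqn:sharp} for the rows $\sqrt{w(\omega_i)}(f_1(\omega_i),\dots,f_n(\omega_i))$, where the $f_j$ form an orthonormal basis of $V$.

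The ratio above is the one that the deterministic selection of Batson, Spielman and Srivastava \cite{BSS} guarantees on every input. Thus iid importance sampling cannot asymptotically improve on their worst-case guarantee for any input. Taking the functions to be linear, and using \eqref{eqn:all} when $N/n$ is close to $1$, we also see that a sketch with iid rows needs $(1-o(1))n/\delta^2$ rows to preserve the norms on an $n$-dimensional subspace within a fixed factor $1\pm\delta$. Lower bounds for oblivious sketches, such as those in \cite{NN,EW}, concern a worst-case input. The present bound holds for each subspace, even if the law of the rows is tailored to it.

Section \ref{section:lemmas} collects the tools. We prove \eqref{eqn:sharp} in Section \ref{section:sharp} and \eqref{eqn:least} in Section \ref{section:least}. In Section \ref{section:all} we deduce \eqref{eqn:all} from \eqref{eqn:least}.

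\section{The lemmas}\label{section:lemmas}

The first lemma recovers information about the mean of $W$ from an event of small probability.

\begin{lemma}\label{lemma:mean} Assume that $\|X\|_2\le1$ almost surely, and let $D=N\,\E XX^\ast$.
\begin{enumerate}[(i)]
\item If $\P(W\preceq I)\ge e^{-t}$, then $D$ has at most $t$ eigenvalues larger than $4$.
\item If $a>0$ and $\P(W\succeq aI)\ge e^{-t}$, then $D$ has at most $2t/a$ eigenvalues smaller than $a/4$.
\end{enumerate}
\end{lemma}

\begin{proof} Let $\Pi$ be the spectral projection of $D$ for the eigenvalues in question, and let $d$ be its rank. Then $Z=\tr\Pi W$ is a sum of independent variables with values in $[0,1]$. Hence $\E e^{\theta Z}\le\exp((e^\theta-1)\E Z)$ for all real $\theta$. In (i) we have $\E Z\ge4d$, and
$$e^{-t}\le\P(Z\le d)\le\exp\big(d-4(1-e^{-1})d\big)\le e^{-d}.$$
In (ii) we have $\E Z\le ad/4$, and $e^{-t}\le\P(Z\ge ad)\le\exp((e-1)ad/4-ad)\le e^{-ad/2}$.
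\end{proof}

Next we recall the representation of Poisson variables by creation and annihilation operators (see Hudson and Parthasarathy \cite{HP}). We need it only for polynomials, where it is elementary.

Fix $\nu_1,\dots,\nu_M>0$. For real $s\ne0$, let $\E_s$ denote the expectation under which $\xi_1,\dots,\xi_M$ are independent Poisson variables with means $s^2\nu_1,\dots,s^2\nu_M$. Note that $\E_{-s}=\E_s$. For a tuple $\alpha=(\alpha_1,\dots,\alpha_r)\in[M]^r$ in which each $\beta\in[M]$ occurs $j_\beta$ times, put
$$\xi_{[\alpha]}=\prod_{\beta=1}^M\xi_\beta(\xi_\beta-1)\cdots(\xi_\beta-j_\beta+1).$$
If there are $\xi_\beta$ objects of type $\beta$, then $\xi_{[\alpha]}$ counts the $r$-tuples of distinct objects with types $\alpha_1,\dots,\alpha_r$. One has $\E_s\xi_{[\alpha]}=s^{2r}\nu_{\alpha_1}\cdots\nu_{\alpha_r}$.

Let $\CP_\xi$ and $\CP_y$ be the spaces of polynomials with $n\times n$ matrix coefficients in the variables $\xi_1,\dots,\xi_M$ and $y_1,\dots,y_M$, respectively. On $\CP_y$ we use the inner product, in multi-index notation,
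$$\Big\langle\sum_\Bj B_\Bj y^\Bj,\sum_\Bj B'_\Bj y^\Bj\Big\rangle=\sum_\Bj\Bj!\,\tr B_\Bj^\ast B'_\Bj .$$
Multiplication by $y_\beta$ is then adjoint to the derivative $\partial_\beta$. Define a linear map $U_s:\CP_\xi\to\CP_y$ by
\begin{equation}\label{eqn:U}
U_s(B\,\xi_{[\alpha]})=B\prod_{i=1}^r\big(s\sqrt{\nu_{\alpha_i}}\,y_{\alpha_i}+s^2\nu_{\alpha_i}\big).
\end{equation}

\begin{lemma}[Fock representation]\label{lemma:Fock} The map $U_s$ is a bijection, and for all $f,g\in\CP_\xi$,
$$U_s(\xi_\beta f)=(y_\beta+s\sqrt{\nu_\beta})(\partial_\beta+s\sqrt{\nu_\beta})U_sf,\qquad\langle U_sf,U_sg\rangle=\E_s\tr f^\ast g .$$
\end{lemma}

\begin{proof} The map sends a basis to a basis. Put $b=s\sqrt{\nu_\beta}$ and $v_j=b^j(y_\beta+b)^j$. Then $(y_\beta+b)(\partial_\beta+b)v_j=jv_j+v_{j+1}$. The falling factorials of $\xi_\beta$ obey the same recursion under multiplication by $\xi_\beta$, which proves the first identity.

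For $f=I$, the second identity follows by evaluating \eqref{eqn:U} at $y=0$. The operators $(y_\beta+b)(\partial_\beta+b)$ are symmetric, and $U_s$ commutes with multiplication by constant matrices. Hence for $f=B\xi^\Bj$ we have $\langle U_sf,U_sg\rangle=\langle I,U_s(B^\ast\xi^\Bj g)\rangle$, and the general case follows.
\end{proof}

The following estimate controls products of matrices with repeated indices. The argument is of the kind used by Buchholz \cite{Buchholz} for operator Khintchine inequalities.

\begin{lemma}\label{lemma:word} Suppose that $0\preceq Q_\beta\preceq I$ and $\sum_\beta\nu_\beta Q_\beta\preceq4I$. For any surjection $\pi:[L]\to[r]$ and any matrices $B_0,\dots,B_L$,
$$\Big\|\sum_{\alpha\in[M]^r}\nu_{\alpha_1}\cdots\nu_{\alpha_r}\,B_0Q_{\alpha_{\pi(1)}}B_1\cdots Q_{\alpha_{\pi(L)}}B_L\Big\|\le4^r\prod_{l=0}^L\|B_l\|.$$
\end{lemma}

\begin{proof} Write each $Q$ as $Q^{1/2}Q^{1/2}$, so that every index $\alpha_i$ occurs in at least two factors. Apply the factors to a vector one at a time, from right to left, and sum over each index at its last occurrence. At every stage we have a $\C^n$-valued function of the indices that have already occurred and will occur again. We measure it in $L^2$ with the product weights $\nu$.

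The first occurrence of an index acts as $g\mapsto(Q_\beta^{1/2}g)_\beta$, which has norm at most $2$. The last occurrence, together with the summation, acts as the adjoint of this map. All other occurrences are contractions, and $B_l$ acts with norm $\|B_l\|$.
\end{proof}

Our last tool is a concentration inequality. A {\it sample} $\CX$ is a finite multiset of vectors. We write $\CX+x$ and $\CX-x$ for adding and removing one element, and $\CX_j=\{X_1,\dots,X_j\}$. All functions of samples are assumed measurable.

\begin{lemma}[Leave-one-out concentration]\label{lemma:conc} Let $\Delta>0$, and let $h(x,\CX)\in[0,\Delta]$ be non-decreasing under adding elements to $\CX$. Put
$$T(\CX)=(|\CX|+1)\,\E_Xh(X,\CX).$$
Let $S$ be a function such that $0\le S(\CX)\le\Delta|\CX|$, and $S(\CX+x)\le S(\CX)+\Delta$ whenever $h(x,\CX)>0$. Let $0<\delta\le1$ and $\tau\ge0$.
\begin{enumerate}[(i)]
\item If $S(\CX)\le\sum_{x\in\CX}h(x,\CX-x)$ for all $\CX$, then with probability at least $1-2\delta^{-1}e^{-\tau}$,
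$$S(\CX_N)\le e^{2\delta}T(\CX_N)+\Delta\tau/\delta.$$
\item If $S(\CX)\ge\sum_{x\in\CX}h(x,\CX-x)$ for all $\CX$, then with probability at least $1-2\delta^{-1}e^{-\tau}$,
$$e^{-2\delta}T(\CX_N)\le S(\CX_N)+\Delta\tau/\delta.$$
\end{enumerate}
\end{lemma}

The proof uses a differential inequality for an exponential moment, as in the Stein and size-bias approaches to concentration \cite{Chatterjee,GG}. Here neither $S$ nor $T$ has to be concentrated, and the increments of $T$ may be large. Only their sign is used.

\begin{proof} For a non-negative function $F$ of the sample, exchangeability gives
\begin{equation}\label{eqn:exchange}
\E\Big[F(\CX_{j+1})\sum_{x\in\CX_{j+1}}h(x,\CX_{j+1}-x)\Big]=(j+1)\,\E\big[F(\CX_j+X_{j+1})h(X_{j+1},\CX_j)\big].
\end{equation}
To absorb the shift from $j+1$ to $j$, we average over the sample size. Given weights $p_j\ge0$, write $\mathcal E[F]=\sum_{j\ge0}p_j\E F(\CX_j)$. Let $0\le\theta\le\delta/\Delta$. Note that $T(\CX+x)\ge T(\CX)$.

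(i) Take $p_j=e^{-\delta(N-j)}$ for $j\le N$ and $p_j=0$ otherwise, so that $p_{j+1}\le e^\delta p_j$ for all $j$. Put $F_\theta=\exp(\theta(S-e^{2\delta}T))$. Whenever $h(x,\CX)>0$ we have $F_\theta(\CX+x)\le e^\delta F_\theta(\CX)$. Multiplying \eqref{eqn:exchange} by $p_{j+1}$ and summing gives $\mathcal E[F_\theta S]\le e^{2\delta}\mathcal E[F_\theta T]$. In other words, $\frac d{d\theta}\mathcal E[F_\theta]\le0$.

(ii) Take $p_j=e^{-\delta(j-N)}$ for $j\ge N$ and $p_j=0$ otherwise, so that $p_{j+1}\ge e^{-\delta}p_j$ for all $j$. Put $F_\theta=\exp(\theta(e^{-2\delta}T-S))$. Since $F_\theta(\CX_j)\le\exp(\delta e^{-2\delta}(j+1))$, the series converges and can be differentiated term by term. Whenever $h(x,\CX)>0$ we have $F_\theta(\CX+x)\ge e^{-\delta}F_\theta(\CX)$. Now \eqref{eqn:exchange} gives $\mathcal E[F_\theta S]\ge e^{-2\delta}\mathcal E[F_\theta T]$, and again $\frac d{d\theta}\mathcal E[F_\theta]\le0$.

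In both cases $p_N=1$, so
$$\E F_{\delta/\Delta}(\CX_N)\le\mathcal E[F_0]\le(1-e^{-\delta})^{-1}\le2/\delta.$$
Markov's inequality completes the proof.
\end{proof}

\section{Treatment for proportional dimensions: proof of \eqref{eqn:sharp}}\label{section:sharp}

Suppose that \eqref{eqn:sharp} fails for some $\eps$. Then there is a sequence of examples with $n\to\infty$ in which the event in \eqref{eqn:sharp} has probability at least $e^{-o(n)}$. As $\kappa(A)\ge1$, the ratios $N/n$ are bounded. After passing to a subsequence we have $n/N\to\gamma\in(0,1)$, and there are constants $K\ge1$ and $a\in(0,1)$ such that
\begin{equation}\label{eqn:contra}
\P(\kappa(A)\le K)\ge e^{-o(n)},\qquad K<\frac1{\sqrt a}<\frac{1+\sqrt\gamma}{1-\sqrt\gamma}.
\end{equation}
In this section asymptotic notation refers to this sequence, and constants may depend on $\gamma,K,a$.

\subsection{Reduction to a Poisson sample} We first fix the scale of $X$. Let $p=n/(4K^2N)$, and choose $u\ge0$ with
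$$\P(\|X\|_2^2>u)\le p\le\P(\|X\|_2^2\ge u).$$
By Chernoff's bound, with probability $1-O(e^{-cn})$ some row has $\|X_i\|_2^2\ge u$, and at most $2pN$ rows have $\|X_i\|_2^2>u$. Suppose that this happens and that $\kappa(A)\le K$. Every row has norm at most $\sigma_1$, so
$$4pN\sigma_1^2=\frac{n\sigma_1^2}{K^2}\le\tr W\le2pN\sigma_1^2+Nu .$$
Hence $u\le\sigma_1^2\le u/(2p)$, and in particular $u>0$.

Cover this range by $O(1)$ intervals whose endpoints have ratio less than $1/(aK^2)$. For one of these intervals, with probability at least $e^{-o(n)}$ it contains $\sigma_1^2$ and $\kappa(A)\le K$. Rescale $X$ so that this interval lies in $(aK^2,1)$. Then
\begin{equation}\label{eqn:pinch}
\P(aI\prec W\prec I)\ge e^{-o(n)}.
\end{equation}

We make three further changes, each of which preserves \eqref{eqn:pinch}.
\begin{itemize}
\item The event is open. Approximating $X$ almost surely and using Fatou's lemma, we may assume that $X$ takes finitely many values.
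\item The event forces $\|X_i\|_2\le1$ for all $i$. Conditioning $X$ on $\|X\|_2\le1$ can only increase its probability.
\item By Lemma \ref{lemma:mean}, all but $o(n)$ eigenvalues of $D=N\,\E XX^\ast$ lie in $[a/4,4]$. We project $X$ onto the corresponding spectral subspace and call its dimension $n$ again. This does not change $\gamma$.
\end{itemize}

Let $Z$ be the number of eigenvalues of $W$ outside $[a,1]$. By interlacing, adding or removing a row changes $Z$ by at most $1$. The bounded differences inequality gives $\P(Z=0)\le\exp(-(\E Z)^2/2N)$, so \eqref{eqn:pinch} implies $\E Z=o(n)$. If the number of rows is replaced by an independent Poisson variable of mean $N$, then $\E Z$ changes by at most $\sqrt N$.

Let $x_1,\dots,x_M$ be the values of $X$, and put $\nu_\beta=N\,\P(X=x_\beta)$ and $Q_\beta=x_\beta x_\beta^\ast$. For the rest of this section, $W$ denotes the polynomial
$$W=\sum_\beta\xi_\beta Q_\beta\in\CP_\xi,$$
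and $\Pi$ is its spectral projection onto the complement of $[a,1]$. In the notation of Section \ref{section:lemmas}, we have arranged that
\begin{equation}\label{eqn:setup}
0\preceq Q_\beta\preceq I,\qquad\sum_\beta\nu_\beta=N,\qquad\frac a4I\preceq D=\sum_\beta\nu_\beta Q_\beta\preceq4I,\qquad\E_1\tr\Pi=o(n).
\end{equation}

\subsection{Passing to a larger intensity} Set
$$\rho=\frac{1+a}{1-a},\qquad\theta=\rho^2-1,\qquad Y=D^{-1/2}WD^{-1/2}.$$
Under $\E_\rho$, the matrix $Y$ is formed from about $\rho^2N$ rows, which are isotropic up to a scalar. The next lemma is the main step. It says that this matrix inherits a spectral gap.

\begin{lemma}\label{lemma:gap} For every fixed real polynomial $P$,
$$\E_\rho\tr\big[(Y-\theta)P(Y)^2\big]\ge-o(n).$$
Moreover, $\E_\rho\tr Y^j\le C^jj!\,n$ for all $j\ge1$.
\end{lemma}

We postpone the proof and first derive a contradiction from the lemma.

By the moment bound, along a subsequence the expected spectral distribution of $Y$ under $\E_\rho$ converges to a probability measure $\mu$ on $[0,\infty)$, together with all its moments. The same bound shows that $\mu$ has a finite exponential moment. Polynomials are therefore dense in $L^2((1+x)\,d\mu(x))$. By Lemma \ref{lemma:gap}, $\int(x-\theta)P(x)^2\,d\mu(x)\ge0$ for all $P$. Letting $P$ approximate the indicator of $[0,\theta)$, we obtain
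\begin{equation}\label{eqn:support}
\mu([0,\theta))=0.
\end{equation}

Put $v_\beta=D^{-1/2}x_\beta$, so that $\sum_\beta\nu_\beta v_\beta v_\beta^\ast=I$, and let $\varphi(q)=q/(1+q)$. The Poisson identity $\E_\rho[\xi_\beta g(\xi)]=\rho^2\nu_\beta\,\E_\rho g(\xi+\Be_\beta)$ and the Sherman--Morrison formula give, for $w<0$,
\begin{equation}\label{eqn:SC}
n+w\,\E_\rho\tr(Y-w)^{-1}=\E_\rho\tr Y(Y-w)^{-1}=\rho^2\sum_\beta\nu_\beta\,\E_\rho\,\varphi\big(v_\beta^\ast(Y-w)^{-1}v_\beta\big).
\end{equation}
We continue this identity into the gap. For $\Re\,w<\theta$, let $R_w=(\max(Y,\theta)-w)^{-1}$, where the maximum is applied to the eigenvalues. Define
$$m_n(w)=\frac1n\E_\rho\tr R_w,\qquad F_n(w)=1+w\,m_n(w)-\frac{\rho^2}n\sum_\beta\nu_\beta\,\E_\rho\,\varphi(v_\beta^\ast R_wv_\beta).$$
We have $\|R_w\|\le1/(\theta-\Re\,w)$ and $\Re(v_\beta^\ast R_wv_\beta)\ge0$, and $|\varphi(q)|\le1$ when $\Re\,q\ge0$. So the functions $F_n$ are analytic and locally uniformly bounded on the half-plane $\Re\,w<\theta$.

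For fixed $w<0$, the matrix $(Y-w)^{-1}-R_w$ is positive semi-definite, and its expected trace is $o(n)$ by \eqref{eqn:support}. Since $\varphi$ is $1$-Lipschitz on $[0,\infty)$ and $\sum_\beta\nu_\beta v_\beta v_\beta^\ast=I$, the identity \eqref{eqn:SC} shows that $F_n(w)\to0$. By Vitali's theorem, $F_n\to0$ on the whole half-plane.

Now fix $0<w<\theta$. Then $m_n(w)\to m:=\int(x-w)^{-1}d\mu(x)\in(0,\infty)$. The function $\varphi$ is concave on $[0,\infty)$ and the weights $\nu_\beta/N$ sum to one. Jensen's inequality gives
$$1+w\,m_n(w)\le\frac{\rho^2N}n\,\varphi\Big(\frac nN\,m_n(w)\Big)+o(1).$$
In the limit this reads $(1+wm)(1+\gamma m)\le\rho^2m$. The left side is at least $(\sqrt w+\sqrt\gamma)^2m$, so $\sqrt w+\sqrt\gamma\le\rho$. Letting $w$ increase to $\theta$, we find
$$\sqrt\gamma\le\rho-\sqrt{\rho^2-1}=\frac{1-\sqrt a}{1+\sqrt a}.$$
This is equivalent to $1/\sqrt a\ge(1+\sqrt\gamma)/(1-\sqrt\gamma)$, which contradicts \eqref{eqn:contra}. It remains to prove the lemma.

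\subsection{Proof of Lemma \ref{lemma:gap}} By Lemma \ref{lemma:Fock}, $U_s(Wf)=H_sU_sf$, where
$$H_s=\sum_\beta Q_\beta\,y_\beta\partial_\beta+s\sum_\beta\sqrt{\nu_\beta}\,Q_\beta\,(y_\beta+\partial_\beta)+s^2D.$$
All these operators act on the same space $\CP_y$, and $H_s-s^2D$ is an affine function of $s$. Extrapolating from $s=1$ and $s=-1$ gives
$$H_\rho-\theta D=\frac{\rho+1}2H_1-\frac{\rho-1}2H_{-1}=\frac{\rho+1}2(H_1-a)+\frac{\rho-1}2(1-H_{-1}).$$
The second equality uses $(\rho+1)a=\rho-1$. The point is that $H_1$ and $H_{-1}$ both represent $W$ at the original intensity. For $f\in\CP_\xi$, put $f_\pm=U_{\pm1}^{-1}U_\rho f$. Evaluating the quadratic forms above at $U_\rho f$ yields the exact identity
\begin{equation}\label{eqn:transfer}
\E_\rho\tr f^\ast(W-\theta D)f=\frac{\rho+1}2\,\E_1\tr f_+^\ast(W-a)f_++\frac{\rho-1}2\,\E_1\tr f_-^\ast(1-W)f_-.
\end{equation}

The right side would be non-negative if the spectrum of $W$ always lay in $[a,1]$. To handle the exceptional eigenvalues we need moment bounds for $f_\pm$ that do not depend on $M$. A {\it word} is a polynomial of the form
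$$\sum_{\alpha\in[M]^r}\xi_{[\alpha_J]}\Big(\prod_{i\notin J}\nu_{\alpha_i}\Big)B_0Q_{\alpha_{\pi(1)}}B_1\cdots Q_{\alpha_{\pi(L)}}B_L .$$
Here $J\subset[r]$, $\alpha_J=(\alpha_i)_{i\in J}$, the map $\pi:[L]\to[r]$ is a surjection, and the $B_l$ are constant matrices. We allow $r=L=0$. Call a polynomial (depending on $n$) {\it tame} if it is a sum of $O(1)$ words with $L=O(1)$ and $\|B_l\|=O(1)$. For instance, $W$ and $D^{-1/2}$ are tame.

\begin{claim}\label{claim:tame} If $f$ and $g$ are tame, then so are $f^\ast$, $fg$ and $f_\pm$. Also $\E_1\tr f=O(n)$.
\end{claim}

\begin{proof}(of Claim \ref{claim:tame}) The adjoint of a word is a word.

The product $\xi_{[\alpha]}\xi_{[\alpha']}$ counts pairs of tuples, each consisting of distinct objects. Classify these pairs according to which entries of the first tuple coincide with which entries of the second. This writes the product as a sum over partial matchings between the positions of $\alpha$ and those of $\alpha'$. The term of a matching vanishes unless the matched types agree. In that case it equals $\xi_{[\alpha'']}$, where $\alpha''$ is obtained by merging the matched positions. Hence a product of two words is a sum of words, one for each matching.

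Next, we have
$$\rho\sqrt{\nu_\beta}\,y_\beta+\rho^2\nu_\beta=\pm\rho\,\big(\pm\sqrt{\nu_\beta}\,y_\beta+\nu_\beta\big)+(\rho^2\mp\rho)\nu_\beta .$$
Substituting this into \eqref{eqn:U} and expanding gives, for $\alpha\in[M]^r$,
$$U_{\pm1}^{-1}U_\rho\,\xi_{[\alpha]}=\sum_{J\subset[r]}(\pm\rho)^{|J|}(\rho^2\mp\rho)^{r-|J|}\,\xi_{[\alpha_J]}\prod_{i\notin J}\nu_{\alpha_i}.$$
Thus $f_\pm$ are tame.

Finally, $\E_1$ replaces $\xi_{[\alpha_J]}$ by $\prod_{i\in J}\nu_{\alpha_i}$. By Lemma \ref{lemma:word} and \eqref{eqn:setup}, $\|\E_1f\|=O(1)$.
\end{proof}

Apply \eqref{eqn:transfer} to the tame polynomial $f=D^{-1/2}P(Y)$. The left side equals $\E_\rho\tr[(Y-\theta)P(Y)^2]$. On the right side we use $W-a\succeq-\Pi$ and $1-W\succeq-\Pi W$. This gives
$$\E_\rho\tr\big[(Y-\theta)P(Y)^2\big]\ge-\E_1\tr\Pi g,\qquad g=\frac{\rho+1}2f_+f_+^\ast+\frac{\rho-1}2Wf_-f_-^\ast .$$
By Claim \ref{claim:tame}, the polynomial $g^\ast g$ is tame. The Cauchy--Schwarz inequality and \eqref{eqn:setup} now give
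$$|\E_1\tr\Pi g|\le(\E_1\tr\Pi)^{1/2}(\E_1\tr g^\ast g)^{1/2}=o(n).$$
This proves the first assertion of the lemma.

For the second, expand $Y^j$ over $j$-tuples of rows, and group the terms according to which rows coincide. This gives one word for each set partition of $[j]$, and there are at most $j!$ such partitions. By Lemma \ref{lemma:word}, the $\E_\rho$-expectation of each word has norm at most $(4\rho^2)^j(4/a)^j$. This completes the proof of Lemma \ref{lemma:gap}, and hence of \eqref{eqn:sharp}. \qed

\section{Treatment for the least singular value: proof of \eqref{eqn:least}}\label{section:least}

In this section $X$ is sub-isotropic, $W=A^\ast A$ again has exactly $N$ terms, and $k=N-n$. We will prove the following explicit estimate.

\begin{lemma}\label{lemma:edge} Let $\lambda>0$, $0<\eta\le1/3$ and $\tau\ge0$, and put $z=(1-\eta)\lambda$. If
\begin{equation}\label{eqn:hyp}
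2\sqrt{Nz}-z>(1+3\eta)k+60\tau/\eta^3,
\end{equation}
then $\P(\sigma_n^2\ge\lambda)\le32\eta^{-2}e^{-\tau}$.
\end{lemma}

We first deduce \eqref{eqn:least}. We may assume that $\eps\le1$ and $t>0$. Put $u=\sqrt N-\sqrt n$.

Suppose that $\sqrt N\ge4\sqrt n/\eps$. Then $(1+\eps)u\ge(1+\eps/2)\sqrt N$. By the Cauchy--Binet formula, $\E\det W=\binom Nn\,n!\det(\E XX^\ast)\le N^n$. Since $\det W\ge\sigma_n^{2n}$, Markov's inequality bounds the probability in \eqref{eqn:least} by $(1+\eps/2)^{-2n}$. This suffices because $t\le n$.

Suppose now that $\sqrt N<4\sqrt n/\eps$. Take
$$\sqrt\lambda=\Big(1+\frac\eps{16}\Big)u+\frac t{4\sqrt n},\qquad\eta=\frac{\eps^2}{768},\qquad\tau=\frac{\eta^3t}{500}.$$
Then $\sqrt\lambda\le\sqrt N-\sqrt n/2$, and
$$\sqrt z\ge(1-\eta)\sqrt\lambda\ge u+\frac{\eps u}{32}+\frac t{8\sqrt n}.$$
The function $v\mapsto2\sqrt Nv-v^2$ equals $k$ at $v=u$, and its derivative is at least $\sqrt n$ on $[0,\sqrt\lambda]$. Also $\sqrt n\,u=k\sqrt n/(\sqrt N+\sqrt n)\ge\eps k/8$. Therefore
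$$2\sqrt{Nz}-z\ge k+\frac{\eps^2k}{256}+\frac t8=(1+3\eta)k+\frac t8,$$
and \eqref{eqn:hyp} holds. Since $\sqrt\lambda$ is below the threshold in \eqref{eqn:least}, the lemma gives the required bound.

\begin{proof}(of Lemma \ref{lemma:edge}) For a sample $\CX$, let $W_\CX=\sum_{x\in\CX}xx^\ast$. For real $w$ below the spectrum of $W_\CX$, put $G_w=G_w(\CX)=(W_\CX-w)^{-1}$ and
$$\ell_w(x,\CX)=\frac1{1+x^\ast G_wx},\qquad\Phi_w(\CX)=\E_X\ell_w(X,\CX),$$
$$\Psi_w(\CX)=\sum_{x\in\CX}(1-x^\ast G_wx)=|\CX|-n-w\tr G_w .$$
Adding an element to $\CX$ decreases $G_w$, so $\ell_w$ is non-decreasing in $\CX$. By the Sherman--Morrison formula,
\begin{equation}\label{eqn:SM}
\ell_w(x,\CX)=1-x^\ast G_w(\CX+x)\,x
\end{equation}
and
\begin{equation}\label{eqn:increment}
\Psi_w(\CX+x)-\Psi_w(\CX)=1+w\,\frac{x^\ast G_w^2x}{1+x^\ast G_wx}\le1+\max(w,0)\,\|G_w\|.
\end{equation}

We apply Lemma \ref{lemma:conc} twice, with $\delta=\eta^2/8$. First take $h=\ell_{-z}$, $S=\Psi_{-z}$ and $\Delta=1$. The hypotheses of part (i) follow from \eqref{eqn:SM} and \eqref{eqn:increment}. So with probability at least $1-16\eta^{-2}e^{-\tau}$, the sample $\CX_N$ satisfies
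\begin{equation}\label{eqn:first}
e^{-2\delta}(N+1)\Phi_{-z}\ge e^{-4\delta}\Psi_{-z}-\tau/\delta\ge(1-4\delta)\Psi_{-z}-\tau/\delta .
\end{equation}

We want the opposite comparison at the positive parameter $z$. There the summands of $\Psi_z$ may be negative, because removing one row may destroy the gap. We restore positivity by adding a multiple of the summands at $-z$. Call $\CX$ {\it gapped} if $W_\CX\succeq\lambda I$. This property is preserved when elements are added. For gapped $\CX$ put
$$h(x,\CX)=\ell_z(x,\CX)+\frac2\eta\,\ell_{-z}(x,\CX),\qquad S(\CX)=\Psi_z(\CX)+\frac2\eta\,\Psi_{-z}(\CX),$$
and put $h=S=0$ otherwise. We check the hypotheses of part (ii) with $\Delta=3/\eta$.

The function $h$ is non-decreasing and takes values in $[0,\Delta]$. If $h(x,\CX)>0$, then $\CX$ is gapped, and \eqref{eqn:increment} gives
$$S(\CX+x)-S(\CX)\le1+\frac z{\lambda-z}+\frac2\eta=\Delta.$$
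Next let $\CX$ be gapped, and let $B$ be the matrix with rows $x^\ast$, $x\in\CX$. Then $S(\CX)$ is the trace of
$$\Gamma=(I-BG_zB^\ast)+\frac2\eta\,(I-BG_{-z}B^\ast).$$
Each eigenvalue of $\Gamma$ either equals $1+2/\eta$, or has the form
$$-\frac z{\lambda'-z}+\frac2\eta\cdot\frac z{\lambda'+z}$$
for an eigenvalue $\lambda'\ge\lambda$ of $W_\CX$. This number is non-negative, since $\lambda'-z\ge\eta\lambda'$ and $\lambda'+z\le2\lambda'$. Thus $0\preceq\Gamma\preceq\Delta I$, and $0\le S(\CX)\le\Delta|\CX|$.

If $\CX-x$ is gapped, then by \eqref{eqn:SM} the diagonal entry of $\Gamma$ at $x$ equals $h(x,\CX-x)$. If it is not, then this entry is non-negative while $h(x,\CX-x)=0$. Hence $S(\CX)\ge\sum_{x\in\CX}h(x,\CX-x)$. When $\CX$ is not gapped, both sides vanish.

So part (ii) applies. Outside an event of probability $16\eta^{-2}e^{-\tau}$, if $\CX_N$ is gapped then
\begin{equation}\label{eqn:second}
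e^{-2\delta}(N+1)\Big(\Phi_z+\frac2\eta\Phi_{-z}\Big)\le\Psi_z+\frac2\eta\Psi_{-z}+\frac{3\tau}{\eta\delta}.
\end{equation}

It remains to show that no gapped sample of size $N$ satisfies both \eqref{eqn:first} and \eqref{eqn:second}. Suppose that one does. Subtracting $2/\eta$ times \eqref{eqn:first} from \eqref{eqn:second}, and using $\delta=\eta^2/8$, we get
$$(1-\eta)N\Phi_z\le\Psi_z+\eta\Psi_{-z}+40\tau/\eta^3 .$$
Let $m=\tr G_z$. Then $\Psi_z=k-zm$ and $\Psi_{-z}=k+z\tr G_{-z}\le k+zm$. Since $X$ is sub-isotropic, Jensen's inequality gives $\Phi_z\ge1/(1+m)$. This is the only place in the proof of the lemma where the law of $X$ matters. Consequently
$$\frac N{1+m}+zm\le\frac{(1+\eta)k+40\tau/\eta^3}{1-\eta}\le(1+3\eta)k+60\tau/\eta^3 .$$
The left side equals $N/(1+m)+z(1+m)-z$, which is at least $2\sqrt{Nz}-z$. This contradicts \eqref{eqn:hyp}.
\end{proof}

\section{The condition number in all dimensions: proof of \eqref{eqn:all}}\label{section:all}

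Now $X$ is arbitrary again, and $k=N-n$. Since $\kappa(A)\ge1$, the event in \eqref{eqn:all} is empty unless $k+t\le cN$. We assume this, with $c$ a small absolute constant.

\begin{claim}\label{claim:quantile} There is an absolute constant $C_1$ with the following property. If $b>0$ and $\P(\sigma_1\le b)\ge e^{-t}$, then
$$\P\Big(\sigma_n>C_1b\,\frac{k+t}N\Big)\le Ce^{-t}.$$
\end{claim}

Granting the claim, let $b_0$ be the infimum of all such $b$. Then $\P(\sigma_1<b_0)\le e^{-t}$. Let $b$ decrease to $b_0$ in the claim. We find that with probability $1-O(e^{-t})$,
$$\sigma_n\le C_1b_0\,\frac{k+t}N\le C_1\sigma_1\,\frac{k+t}N.$$
This gives \eqref{eqn:all}, provided that $c\le1/C_1$.

\begin{proof}(of Claim \ref{claim:quantile}) By scaling we take $b=1$. Call a row {\it long} if its norm exceeds $1$, and let $p$ be the probability that a given row is long. On the event $\sigma_1\le1$ there are no long rows. Thus $(1-p)^N\ge e^{-t}$, and so $Np\le t$. The number $J$ of long rows satisfies
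$$\P(J\ge3t)\le e^{(e-1)t-3t}\le e^{-t}.$$

Let $X'$ have the law of $X$ conditioned on $\|X\|_2\le1$. A matrix formed from $N$ copies of $X'$ has norm at most $1$ with probability at least $e^{-t}$. By Lemma \ref{lemma:mean}, the matrix $D=N\,\E X'X'^\ast$ has $d\le t$ eigenvalues larger than $4$.

Condition on the positions and the values of the long rows, and assume that $J<3t$. The other $N'=N-J$ rows are iid copies of $X'$. Choose a subspace $V$ of dimension $n'=n-d-J$ that is orthogonal to the long rows and to the top $d$ eigenvectors of $D$. If $c$ is small, then $n'\ge N/2$. Note that $N'-n'=k+d$, and that the projection of $\frac12\sqrt N\,X'$ onto $V$ is sub-isotropic.

Apply \eqref{eqn:least} in $V$, with $\eps=1$ and with $C_2t$ in place of $t$. Here $C_2$ is an absolute constant chosen to make the failure probability at most $Ce^{-t}$. The requirement $C_2t\le n'$ holds when $c$ is small. With conditional probability at least $1-Ce^{-t}$, we obtain a unit vector $v\in V$ such that
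$$\frac{\sqrt N}2\,\|Av\|_2\le2(\sqrt{N'}-\sqrt{n'})+\frac{C_2t}{\sqrt{n'}}\le\frac{k+d+C_2t}{\sqrt{n'}}.$$
Since $\sigma_n\le\|Av\|_2$, $d\le t$ and $n'\ge N/2$, the claim follows.
\end{proof}

\end{document}
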